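\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{counterex}[thm]{Counterexample}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\QR}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PO}{\mathcal{P}(\Omega)}
\newcommand{\Rec}{\mathfrak{R}(\nu)}
\newcommand{\pl}{\mathfrak{p}_{\lambda}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\NO}{\mathbf{N}_1}
\newcommand{\Ker}{\ker_{\Z}(\mathbf{A})}
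\newcommand{\LF}{\mathfrak{F}_{\nv}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Reciprocal classes through generating functionals]{Reciprocal classes of compound Poisson processes through generating functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reciprocal class of a Markov process is the set of all mixtures of its bridges. For a compound Poisson process with finitely many jump sizes, Conforti, Dai Pra and R\oe lly characterized this class by two functional equations, one for time changes and one for shifts of the jump counts. We give a short and elementary proof of their theorem. The first equation, tested only on functions of the initial position and of the jump counts, already yields the generating functional of the jump times. No absolute continuity has to be proved, and the Girsanov theorem is not used. We also show that, when the initial position is random, the second equation must be imposed conditionally on it, as the original proof implicitly does.
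\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A process $(X_t)_{t\in[0,1]}$ is called \emph{reciprocal} when, for all $s<t$, its parts inside and outside $[s,t]$ are independent given $(X_s,X_t)$. The notion goes back to Schr\"odinger and Bernstein and was developed by Jamison \cite{Jam74}; see \cite{LRZ} for a survey. The basic examples are obtained from a Markov process by keeping its bridges and changing the joint law of its endpoints. The laws which arise in this way form its \emph{reciprocal class}.

One would like to recognize the members of this class without computing any bridge. For Brownian diffusions, R\oe lly and Thieullen \cite{RT02,RT05} achieved this with a duality formula whose coefficients are the \emph{reciprocal invariants} of Krener and Clark \cite{Kre88,Cl91}. Conforti, Dai Pra and R\oe lly \cite[Theorem 3.3]{CDPR} treated time-inhomogeneous compound Poisson processes with jumps in a finite subset of $\R^d$. Their characterization consists of two identities. One gives the density induced by a time change acting separately on each type of jump. The other gives the density induced by a shift of the vector $\NO$ which counts the jumps of each type.

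Other characterizations have been found for counting processes, by a differential duality formula \cite{CLMR}; for random walks on Abelian groups and for L\'evy bridges, by variants of Mecke's formula \cite{CR,CKR}; and for random walks on graphs, in terms of the intensities of the bridges \cite{CL}. An earlier result of the same kind is the description of mixed Poisson measures by integration by parts on configuration space \cite{AKR}. These works concern different equations, and we know of no other proof of the theorem of \cite{CDPR}.

The difficult part of that theorem is the sufficiency of the time-change identity for a law $\QR$ on which nothing is assumed. In \cite{CDPR} one first shows that $\QR$ is absolutely continuous with respect to the reference process, by a dyadic localization of the jump times, a covering argument and a counting lemma. One then shows that its density is invariant under time changes, and concludes from their transitivity.

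In this paper all these steps are replaced by one observation. The density $D_u$ attached to a time change $u$ is a product $\prod\varphi_j(T^j_i)$ over the jump times, and, up to normalization, \emph{every} family of positive continuous functions $\varphi_j$ occurs. A time change does not affect $(X_0,\NO)$, so the identity implies
\[
\QR(D_u\mid X_0,\NO)=1 .
\]
As $u$ varies, this is an explicit formula for the conditional generating functional of the jump times, and it determines their law. We obtain slightly more than the original statement, since only test functions of $(X_0,\NO)$ are needed.

The ingredients are classical. Identifying a law from the fact that a family of exponentials has mean one is the usual route to Watanabe's characterization of the Poisson process (see \cite[Chapter II]{Bre}), and Murr \cite{Murr} identified infinitely divisible laws from duality formulae through their characteristic functions. Our treatment of the shifts is the connectivity argument of \cite{CDPR}, written out again in a few lines. The contribution of this paper is the argument for the time changes.

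One point of the statement needs correction. In the arXiv version of \cite{CDPR}, to which we refer throughout, the shift identity is stated for the law of $\NO$, but Step 3 of the proof applies it to the law of $\NO$ given $X_0$. The two readings agree when $X_0$ is deterministic. We prove the theorem for an arbitrary initial law in the conditional form, and we show that the unconditional form is false in general.

Section \ref{sec:framework} fixes the notation and splits membership of the reciprocal class into a condition on the jump times and a condition on the jump counts. Section \ref{sec:trans} identifies each condition with one of the two identities. The theorem follows in Section \ref{sec:char}, where the role of $X_0$ is also discussed. The Appendix contains a short argument which disposes of simultaneous jumps.

\section{Framework and notation}\label{sec:framework}

Let $\A=\{a^1,\dots,a^A\}\subseteq\R^d\setminus\{0\}$ and let $\mathbf{A}$ be the matrix with columns $a^1,\dots,a^A$. The path space $\Omega$ consists of the c\`adl\`ag step functions $[0,1]\to\R^d$ with finitely many jumps, all in $\A$. We write $X$ for the canonical process, $N^j_t$ for the number of jumps equal to $a^j$ during $(0,t]$, and $T^j_i$, $1\le i\le N^j_1$, for the times of these jumps. With $\mathbf{N}_t=(N^1_t,\dots,N^A_t)\in\N^A$ we have $X_t=X_0+\mathbf{A}\mathbf{N}_t$, and the $\sigma$-field of $\Omega$ is generated by $X_0$ and the variables $N^j_t$.

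The set of probability measures on $\Omega$ is $\PO$. For $\QR\in\PO$ we write $\QR(F)=\int F\,d\QR$, we denote by $\QR_0$ and $\QR_{01}$ the laws of $X_0$ and $(X_0,X_1)$, and we set
\[
\rho^x(\nv):=\QR(\NO=\nv\mid X_0=x).
\]

Throughout the paper $\nu=(\nu^1,\dots,\nu^A)$ is a fixed family of continuous functions from $[0,1]$ to $(0,\infty)$. The reference law $\PR^x_\nu$ is the one under which $X_0=x$ and the $N^j$ are independent Poisson processes with intensities $\nu^j$. Put
\[
\lambda^j:=\int_0^1\nu^j(t)\,dt,\qquad p^j:=\frac{\nu^j}{\lambda^j},\qquad
\pl(\nv):=\prod_{j=1}^A e^{-\lambda^j}\frac{(\lambda^j)^{n^j}}{n^j!}\quad(\nv\in\N^A).
\]
Let $\PR^{x,\nv}$ be the law of the path
\begin{equation}\label{eq:path}
t\longmapsto x+\sum_{j=1}^A\sum_{i=1}^{n^j}a^j\,\one_{\{\tau^j_i\le t\}},
\end{equation}
where the $\tau^j_i$ are independent and $\tau^j_i$ has density $p^j$. It is carried by $\{X_0=x,\ \NO=\nv\}$. The standard construction of a Poisson process as a Poisson number of independent points \cite[Chapter 3]{LP} reads
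\begin{equation}\label{eq:poisson}
\PR^x_\nu=\sum_{\nv\in\N^A}\pl(\nv)\,\PR^{x,\nv}.
\end{equation}

\subsection{Reciprocal classes}

\begin{definition}
For $y\in x+\mathbf{A}\N^A$, the \emph{bridge} from $x$ to $y$ is $\PR^{xy}_\nu:=\PR^x_\nu(\,\cdot\mid X_1=y)$. The \emph{reciprocal class} of $\nu$ is
\[
\Rec:=\Big\{\QR\in\PO:\ \QR=\int\PR^{xy}_\nu\ \QR_{01}(dx\,dy)\Big\}.
\]
\end{definition}

The sets $\LF:=\{\mv\in\N^A:\mathbf{A}\mv=\mathbf{A}\nv\}$ form a partition of $\N^A$ and are called \emph{leaves}. Once $X_0$ is known, fixing $X_1$ means fixing the leaf of $\NO$.

\begin{prop}\label{prop:split}
A law $\QR\in\PO$ belongs to $\Rec$ if and only if both of the following hold.
\begin{itemize}
\item[(T)] $\QR(\,\cdot\mid X_0,\NO)=\PR^{X_0,\NO}$, that is, $\QR=\int\sum_{\nv}\rho^x(\nv)\,\PR^{x,\nv}\ \QR_0(dx)$.
\item[(S)] For $\QR_0$-a.e.\ $x$, the function $\rho^x/\pl$ is constant on each leaf.
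\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:poisson},
\[
\int\PR^{xy}_\nu\ \QR_{01}(dx\,dy)=\int\sum_{\nv}\bar\rho^{\,x}(\nv)\,\PR^{x,\nv}\ \QR_0(dx),
\qquad \bar\rho^{\,x}(\nv):=\frac{\rho^x(\LF)}{\pl(\LF)}\,\pl(\nv).
\]
Under this mixture the law of $\NO$ given $X_0=x$ is $\bar\rho^{\,x}$. So it equals $\QR$ if and only if $\bar\rho^{\,x}=\rho^x$ for $\QR_0$-a.e.\ $x$, which is (S), and (T) holds.
\end{proof}

\section{Time changes and shifts}\label{sec:trans}

We now show that (T) is equivalent to the time-change identity and (S) to the shift identity. The transformations and the invariants are those of \cite{CDPR}.

\subsection{Time changes}

Let $\U$ be the set of families $u=(u_1,\dots,u_A)$ of $C^1$ maps $[0,1]\to[0,1]$ with $u_j(0)=0$, $u_j(1)=1$ and $\dot u_j>0$. For a family $\varphi=(\varphi_1,\dots,\varphi_A)$ of positive functions on $[0,1]$ we write
\[
\Pi(\varphi):=\prod_{j=1}^A\prod_{i=1}^{N^j_1}\varphi_j(T^j_i)=\exp\Big(\sum_{j=1}^A\int_{(0,1]}\log\varphi_j(t)\,dN^j_t\Big).
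\]

\begin{definition}
The \emph{reciprocal time-invariant} is $\Xi^\nu(j,s,t):=\nu^j(t)/\nu^j(s)$. With $u\in\U$ we associate the transformation
\[
\pi_u(\omega)(t):=\omega(0)+\sum_{j=1}^A a^jN^j_{u_j(t)}(\omega)
\]
and the random variable $D_u:=\Pi(\varphi^u)$, where
\begin{equation}\label{eq:phiu}
\varphi^u_j(t):=\Xi^\nu(j,t,u_j(t))\,\dot u_j(t)=\frac{p^j(u_j(t))\,\dot u_j(t)}{p^j(t)}.
\end{equation}
\end{definition}

Thus $\pi_u$ moves a jump of type $j$ from time $T$ to time $u_j^{-1}(T)$. Call $u$ \emph{collision-free} for $\QR$ if, $\QR$-a.s., no two jumps are moved to the same time. In that case $\pi_u$ a.s.\ takes its values in $\Omega$ and preserves $(X_0,\NO)$. For other $u$, the expression $F\circ\pi_u$ requires an extension of $F$ outside $\Omega$. Any extension may be chosen, since the next lemma, proved in the Appendix, lets us work with collision-free $u$ only.

\begin{lemma}\label{lem:collision}
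For every $\QR\in\PO$, the collision-free elements of $\U$ are dense in $\U$ for the $C^1$ norm.
\end{lemma}

The following proposition is the heart of the paper.

\begin{prop}\label{prop:time}
For $\QR\in\PO$ the following assertions are equivalent.
\begin{itemize}
\item[$a$)] $\QR$ satisfies {\rm(T)}.
\item[$b$)] For all $u\in\U$ and all bounded measurable $F$,
\begin{equation}\label{eq:time}
\QR(F\circ\pi_u)=\QR(F\,D_u).
\end{equation}
\item[$c$)] For all $u\in\U$, $\ \QR(D_u\mid X_0,\NO)=1$ a.s.
\end{itemize}
\end{prop}

\begin{proof}
$a)\Rightarrow b)$. In \eqref{eq:path}, $\pi_u$ replaces the times $\tau^j_i$ by the times $u_j^{-1}(\tau^j_i)$. These are independent, with densities $(p^j\circ u_j)\,\dot u_j=\varphi^u_j\,p^j$. They are therefore a.s.\ distinct, and their joint density is that of the $\tau^j_i$ multiplied by $\prod_{j,i}\varphi^u_j(t^j_i)$. This is \eqref{eq:time} for $\PR^{x,\nv}$, and we integrate over $(x,\nv)$.

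\smallskip
$b)\Rightarrow c)$. Let $F=\one_{\{X_0\in B,\ \NO=\nv\}}$, with $B$ a Borel set. If $u$ is collision-free, then $F\circ\pi_u=F$ a.s., so that $\QR(FD_u)=\QR(F)$. On $\{\NO=\nv\}$ the variable $D_u$ is a product of a fixed number of factors \eqref{eq:phiu}, so $\QR(FD_u)$ is continuous in $u$ for the $C^1$ norm. By Lemma \ref{lem:collision} the equality holds for all $u\in\U$.

\smallskip
$c)\Rightarrow a)$. Let $\varphi_1,\dots,\varphi_A:[0,1]\to(0,1]$ be continuous and put $m_j:=\int_0^1\varphi_j\,p^j\,dt$. Define $u_j$ by
\[
\int_0^{u_j(t)}p^j(s)\,ds=\frac1{m_j}\int_0^t\varphi_j(s)\,p^j(s)\,ds .
\]
Since $p^j$ and $\varphi_jp^j/m_j$ are positive continuous probability densities, $u\in\U$. Differentiating gives $\varphi^u_j=\varphi_j/m_j$, and so $c)$ becomes
\begin{equation}\label{eq:gf}
\QR\big(\Pi(\varphi)\mid X_0,\NO\big)=\prod_{j=1}^A m_j^{N^j_1}=\PR^{X_0,\NO}\big(\Pi(\varphi)\big),
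\end{equation}
where the second equality comes from the independence of the $\tau^j_i$.

It remains to recall why a generating functional determines a law. By \eqref{eq:gf}, the probability measures $\QR$ and $\int\PR^{X_0,\NO}\,d\QR$ agree on the bounded functions $\one_B(X_0)\,\Pi(\varphi)$. This family is closed under products. It generates the $\sigma$-field of $\Omega$, because each $\exp(-N^j_t)$ is a pointwise limit of functions $\Pi(\varphi)$. By the functional monotone class theorem the two measures are equal, which is (T).
\end{proof}

\subsection{Shifts of the jump counts}

Let $\Ker:=\{\cv\in\Z^A:\mathbf{A}\cv=0\}$. A set $\Gamma\subseteq\Ker$ defines an undirected graph on each leaf, two points being joined when they differ by an element of $\Gamma$.

\begin{definition}
$\Gamma$ is a \emph{generating set} if all these graphs are connected. For $\cv\in\Ker$, the \emph{reciprocal space-invariant} is $\Phi^{\cv}_\nu:=\prod_j(\lambda^j)^{-c^j}$, and we set
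\[
\theta_{\cv}(\nv):=\nv+\cv,\qquad G_{\cv}(\nv):=\prod_{j=1}^A\frac{n^j!}{(n^j-c^j)!}\,\one_{\{n^j\ge c^j\}} .
\]
\end{definition}

The lattice $\Ker$ itself is a generating set. We denote by $\mathcal{B}^\sharp(\Z^A)$ the set of bounded functions on $\Z^A$ which vanish outside $\N^A$. Measures on $\N^A$ are also extended by zero.

\begin{prop}\label{prop:space}
Let $\Gamma$ be a generating set and $\rho$ a probability measure on $\N^A$. Then $\rho/\pl$ is constant on each leaf if and only if
\begin{equation}\label{eq:space}
\rho(f\circ\theta_{\cv})=\Phi^{\cv}_\nu\ \rho(f\,G_{\cv})\qquad\text{for all }\cv\in\Gamma,\ f\in\mathcal{B}^\sharp(\Z^A).
\end{equation}
\end{prop}

\begin{proof}
For $\nv\in\N^A$ we have $\Phi^{\cv}_\nu\,G_{\cv}(\nv)=\pl(\nv-\cv)/\pl(\nv)$. Comparing the coefficients of $f(\nv)$, we see that \eqref{eq:space} is equivalent to
\[
\rho(\nv-\cv)=\frac{\pl(\nv-\cv)}{\pl(\nv)}\,\rho(\nv)\qquad\text{for all }\cv\in\Gamma,\ \nv\in\N^A .
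\]
If $\nv-\cv\notin\N^A$, both sides vanish. The remaining equations say that $\rho/\pl$ takes the same value at the two ends of each edge. Since the leaves are connected, this means that it is constant on each leaf.
\end{proof}

\section{The characterization theorem}\label{sec:char}

\subsection{Main result}

\begin{thm}[Conforti, Dai Pra, R\oe lly]\label{thm:char}
A law $\QR\in\PO$ belongs to $\Rec$ if and only if the following two conditions hold.
\begin{itemize}
\item[$i$)] For all $u\in\U$ and all bounded measurable $F$,
\[
\QR(F\circ\pi_u)=\QR\Big(F\exp\Big(\sum_{j=1}^A\int_{(0,1]}\log\big[\Xi^\nu(j,t,u_j(t))\,\dot u_j(t)\big]\,dN^j_t\Big)\Big).
\]
\item[$ii$)] There is a generating set $\Gamma$ such that, for $\QR_0$-a.e.\ $x$,
\[
\rho^x(f\circ\theta_{\cv})=\Phi^{\cv}_\nu\ \rho^x(f\,G_{\cv})\qquad\text{for all }\cv\in\Gamma,\ f\in\mathcal{B}^\sharp(\Z^A).
\]
\end{itemize}
Moreover, $i)$ may be replaced by the condition $\QR(D_u\mid X_0,\NO)=1$ for all $u\in\U$, and if $ii)$ holds for one generating set it holds for all of them.
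\end{thm}

\begin{proof}
By Proposition \ref{prop:time}, either form of $i)$ is equivalent to (T). By Proposition \ref{prop:space}, condition $ii)$ is equivalent to (S), whichever generating set is used. Proposition \ref{prop:split} concludes the proof.
\end{proof}

\subsection{The role of the initial position}

The condition printed in \cite[Theorem 3.3]{CDPR} is the unconditional one:
\begin{itemize}
\item[$ii'$)] \emph{The law $\rho:=\QR\circ\NO^{-1}$ satisfies \eqref{eq:space} for some generating set $\Gamma$.}
\end{itemize}
Here is what remains true with this condition.

\begin{cor}
Every $\QR\in\Rec$ satisfies $i)$ and $ii')$. Conversely, if $\QR$ satisfies $i)$ and $ii')$, then the law of $X-X_0$ belongs to $\Rec$. If in addition $X_0$ and $\NO$ are independent, for instance if $X_0$ is deterministic, then $\QR\in\Rec$.
\end{cor}

\begin{proof}
Since $\rho=\int\rho^x\,\QR_0(dx)$, condition $ii)$ implies $ii')$. Conversely, $i)$ gives (T), so the law of $X-X_0$ is $\sum_{\nv}\rho(\nv)\,\PR^{0,\nv}$. This law satisfies (T), and it satisfies (S) by $ii')$ and Proposition \ref{prop:space}. Finally, under independence $\rho^x=\rho$ for a.e.\ $x$, and $ii')$ coincides with $ii)$.
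\end{proof}

If $\Ker=\{0\}$, both $ii)$ and $ii')$ hold automatically. In every other case $i)$ and $ii')$ do not suffice.

\begin{counterex}
Let $\cv\in\Ker\setminus\{0\}$. Its positive and negative parts $\mv$ and $\mv'$ are distinct points of the same leaf. Define
\[
\QR:=\pl(\mv)\,\PR^{0,\mv}+\sum_{\nv\ne\mv}\pl(\nv)\,\PR^{a^1,\nv}.
\]
This law satisfies (T), hence $i)$, and $\rho=\pl$, hence $ii')$. However $\QR(X_0=0)>0$, and $\rho^0=\delta_{\mv}$ charges $\mv$ but not $\mv'$. So (S) fails and $\QR\notin\Rec$.

For example, take $\A=\{-1,1\}$ and $\mv=(0,0)$. Under $\QR$, a path from $0$ to $0$ never jumps, whereas under the bridge $\PR^{00}_\nu$ it jumps with positive probability.
\end{counterex}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:collision}]
For $|s|<1$, the map $w_s(t):=t+s\,t(1-t)$ is an increasing $C^1$ diffeomorphism of $[0,1]$, and $s\mapsto w_s^{-1}(r)$ is injective for each $r\in(0,1)$. Given $u\in\U$ and $\varepsilon\in(-1,1)^A$, put $u^\varepsilon_j:=u_j\circ w_{\varepsilon_j}$. Then $u^\varepsilon\in\U$, and $u^\varepsilon\to u$ in $C^1$ as $\varepsilon\to0$.

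Fix a path. Two of its jumps can collide only if their types differ. At least one of the two occurs at a time $T\in(0,1)$; let $j$ be its type. Its new time $w_{\varepsilon_j}^{-1}(u_j^{-1}(T))$ is an injective function of $\varepsilon_j$, while the new time of the other jump does not depend on $\varepsilon_j$. As there are finitely many pairs of jumps, the set of $\varepsilon$ producing a collision is Lebesgue-null. By Fubini's theorem, $u^\varepsilon$ is collision-free for $\QR$ for almost every $\varepsilon$, in particular along a sequence tending to $0$.
\end{proof}

\end{document}
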